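\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Classification of $n$-dimensional scalar discrete equations with vanishing algebraic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify by degree growth the irreducible quasilinear equations on an elementary cell of ${\mathbb Z}^n$, $n\ge3$, that have the full symmetry of the cube. In the corner initial value problem the degrees grow either polynomially or exponentially. Up to fractional-linear transformations, the growth is polynomial only for linear and multiplicative equations and, when $n=3$, for Miwa's discrete BKP equation and its Schwarzian form. Tsarev and Wolf classified this class for $n=3$ under the assumption of $4d$-consistency. We assume no consistency, and we recover their theorem without computer algebra.
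\end{abstract}

\section{Introduction}

Two notions of integrability dominate the theory of lattice equations. One comes from discrete differential geometry and asks that the equation extend to a lattice of higher dimension. The other comes from dynamics and asks that the solutions, as rational functions of the initial data, have slowly growing degrees.

We consider a scalar field $f$ on ${\mathbb Z}^n$, subject on each elementary cell to the same ``face formula''
\begin{equation}\label{eq0}
Q({\mathbf f})=0 .
\end{equation}
The vertices of a cell are labelled by the subsets $T\subset\{1,\dots,n\}$, and ${\mathbf f}$ stands for the $2^n$ values $f_T$. We write $f,f_1,f_{12},\dots$ for these values and $\emptyset,1,12,\dots$ for the vertices. The vertex opposite to $T$ is $\bar T$.

Equation (\ref{eq0}) is \emph{consistent} if it can be imposed on all $n$-dimensional faces of an $(n+1)$-cube without restricting the initial data. Adler, Bobenko and Suris used this property to classify quadrilateral equations \cite{ABS,ABS2} and octahedron equations \cite{ABS3}. Tsarev and Wolf \cite{TW} treated quasilinear equations with the full symmetry of the 3-dimensional cube. By an extensive computation they found that the only consistent one which is not linearizable is the Schwarzian dBKP equation of \cite{NS,KS}.

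That result leaves open whether the class contains other equations that are integrable on ${\mathbb Z}^3$ itself. The question is a real one: Miwa's equation \cite{Miwa}, written with all signs equal, belongs to the class and is integrable, but it is not consistent \cite{ABS}. An intrinsic criterion is the vanishing of the algebraic entropy \cite{BV}, carried over to lattices in \cite{TGR,V}. Hietarinta and Viallet \cite{HV} searched for quadrilateral equations in which a cancellation lowers the degree at an early step. Mase \cite{Mase} computed exact degrees for quadrilateral equations by extending Halburd's method \cite{Hal}. We know of no classification of cube equations by entropy for $n\ge3$. The difficulty is that cancellations may occur arbitrarily far from the initial data, so a test on a fixed block proves nothing by itself.

This paper gives such a classification for the symmetric class, in every dimension $n\ge3$. We borrow three ideas: discriminants as the main algebraic tool \cite{ABS2}, the estimation of degrees by counting poles \cite{Hal}, and the use of the many independent initial values of a lattice problem \cite{Mase}.

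Section~\ref{sec2} contains the definitions. Section~\ref{sec3} classifies the formulas that vanish on a certain kind of subvariety of codimension two. Section~\ref{sec4} gives the main result (Theorem~\ref{main}): \emph{the degrees grow exponentially unless the formula is linearizable or is one of the two 3-dimensional dBKP equations (\ref{QS}) and (\ref{QM}).} In particular, for $n\ge4$ every formula with vanishing entropy is linearizable. Appendices A--D contain the degree estimates, and Appendix E derives the theorem of \cite{TW}.

\section{The setup}\label{sec2}

Throughout, $n\ge3$ and $Q$ is a complex polynomial with three properties.

\textbf{1) Quasilinearity.} $Q$ has degree one in each $f_T$.

\textbf{2) Symmetry.} Every symmetry of the cube maps $Q$ to $\pm Q$.

\textbf{3) Irreducibility.} $Q$ does not factor. This excludes degenerate formulas such as $\prod f_T=0$, which are also left out of the list in \cite{TW}.

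Two formulas are \emph{equivalent} if they differ by a constant factor and by one fractional-linear transformation applied to all variables. For vertices $r\ne s$ write $Q=af_rf_s+bf_r+cf_s+d$ and put $\Delta_{rs}=ad-bc$. Irreducibility gives $\Delta_{rs}\ne0$. Thus (\ref{eq0}) makes $f_r$ a nonconstant fractional-linear function of $f_s$.

Let $\N=\{0,1,\dots\}$ and $\one=(1,\dots,1)$, let $e_i$ be the unit vectors, and order $\N^n$ componentwise. The cell $p$ has \emph{bottom} $p$ and \emph{top} $p+\one$. In the \emph{corner problem} the \emph{initial values} are independent variables $f(m)$, placed at the points $m\in\N^n$ with a zero coordinate. All other values are found by solving (\ref{eq0}) for the top. We use two simple facts.
\begin{itemize}
\item[(F1)] Exchanging the bottom of a cell for its top is a birational change of variables. So after any finite sequence of such exchanges, made in increasing order, the current values are again independent generators of the field of rational functions.
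\item[(F2)] $f(m)$ depends only on initial values at points $\le m$. For $m\ge\one$ it is a nonconstant fractional-linear function of each initial value $f(m-m_ie_i)$. To see this, compose the maps along the line from $m-m_ie_i$ to $m$.
\end{itemize}

The degree of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. We write $\deg_t$ for the degree in a single variable $t$. Put
$$d_N=\max\{\deg f(m): m\in\{0,\dots,N\}^n\}.$$
The \emph{algebraic entropy} is $\limsup N^{-1}\log d_N$. The growth is \emph{polynomial} if $d_N=O(N^C)$ for some $C$, and \emph{exponential} if $d_N\ge c\lambda^N$ for some $c>0$, $\lambda>1$. The total degree lies between the largest of the degrees in single variables and their sum, so both properties are preserved under equivalence. Degree growth can depend on the initial value problem \cite{HMW}; all our statements concern the corner problem.

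Exponential growth will always come from the following count of lattice paths. Let $a\ne b$ be nonzero vectors in $\N^k$. Suppose that $w(q_0)\ge1$ and that
\begin{equation}\label{rec}
w(q)\ge w(q-a)+w(q-b)\qquad(q\ge q_0,\ q\ne q_0),
\end{equation}
where terms whose argument is not $\ge q_0$ are omitted. Then $w(q_0+ja+jb)\ge\binom{2j}{j}$.

\section{Classification of formulas with a null variety}\label{sec3}

In this section the variables range over $\PP^1$ and polynomials are read as multihomogeneous forms. Thus $f_r=\infty$ is an irreducible hypersurface, and $\Delta_{rs}$ has degree exactly two in each remaining variable. The \emph{support} of a form or subvariety is the set of vertices whose variables it involves.

Let $g$ be an irreducible form that does not involve all variables. Over the function field of $g=0$, factor $Q$ as a form in the variables outside $\supp g$. Different irreducible factors involve disjoint sets of vertices, which we call the \emph{blocks} of $g$. A symmetry preserving $g$ permutes its blocks. If $r$ and $s$ lie in different blocks, then $g$ divides $\Delta_{rs}$.

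A \emph{null variety} is an irreducible subvariety $Y\subset\{Q=0\}$, of codimension two in $(\PP^1)^{2^n}$, that does not involve all variables. For $r\in\supp Y$, eliminating $f_r$ from $Y$ gives an irreducible hypersurface $g_r=0$. On this hypersurface $Y$ is cut out by the irreducible factor of $Q$ that involves $f_r$. Let $S_r$ be the block of that factor. Then:
\begin{itemize}
\item $Y$ is determined by $g_r$ and $r$, and projects birationally onto $g_r=0$;
\item $\supp g_r=\supp Y\setminus S_r$, and $g_s=g_r$ for $s\in S_r$.
\end{itemize}
So the sets $S_r$ partition $\supp Y$ into \emph{classes}. We say that $Y$ \emph{separates} $r$ and $s$ if they lie in different classes. This holds whenever $Y$ projects onto the space of all variables other than $f_r,f_s$.

We shall see that cancellations in the corner problem force the following condition:
\begin{equation}\tag{$*$}
\text{some null variety separates $\emptyset$ and $1$ and involves no $f_T$ with $T\supset\{1,2\}$.}
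\end{equation}
It holds, for example, for the Schwarzian dBKP formula
\begin{equation}\label{QS}
\begin{split}
Q_S={}&(f_{123}-f_3)(f_2-f_1)(f_{13}-f_{12})(f_{23}-f)\\
&-(f_{123}-f_1)(f_3-f_2)(f_{23}-f_{13})(f_{12}-f).
\end{split}
\end{equation}
Indeed, $Q_S$ vanishes whenever both diagonals of one square face have equal values at their ends.

\begin{theorem}\label{alg}
If $Q$ satisfies $(*)$, it is equivalent to a formula of one of these types:
\begin{itemize}
\item[(a)] $n=3$ and $Q=Q_S$;
\item[(b)] $Q=\prod_Tf_T-1$;
\item[(c)] no monomial of $Q$ contains two adjacent vertices;
\item[(d)] $\partial Q/\partial f$ has an irreducible factor involving exactly $f_1$ and $f_{2\dots n}$;
\item[(e)] $\partial Q/\partial f=f_1+\dots+f_n+\beta$ with a constant $\beta$.
\end{itemize}
\end{theorem}

We need three lemmas. A \emph{rotation} means a symmetry of order three.

\begin{lemma}\label{count}
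At most two null varieties separate given vertices $r,s$ and omit a given vertex $o$ from their support. Hence, if a rotation $\rho$ fixes some $o\notin\supp Y$ and $Y$ separates each of the pairs $\rho^j\{r,s\}$, then $\rho Y=Y$.
\end{lemma}

\begin{proof}
For each such variety $g_r$ divides $\Delta_{or}$ and involves $f_s$, and $\Delta_{or}$ has degree two in $f_s$. Apply this to $Y,\rho Y,\rho^2Y$.
\end{proof}

\begin{lemma}\label{star}
Suppose that $1\in\supp Y$ and that no other set in $\supp Y$ contains the direction $1$. If $g_1$ involves $f,f_2,f_3$, then it involves $f_{23}$.
\end{lemma}

\begin{proof}
Suppose it does not. The form $g_1$ divides $\Delta_{1,123}$. So does its image under the reflection which fixes $2,3$ and exchanges $\emptyset\leftrightarrow23$, $1\leftrightarrow123$. The image involves $f_2$ and $f_{23}$. Therefore $g_1$ has degree one in $f_2$, and it is the only irreducible factor of $\Delta_{1,123}$ that involves $f_2$ but not $f_{23}$.

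Let $\theta$ exchange the directions $1$ and $2$. Then $\theta Y$ separates $1$ and $2$ and omits $23$ and $123$. It thus has the same $g_1$ as $Y$, so $\theta Y=Y$. By the assumption on the support, $\theta$ fixes all vertices of $\supp Y$ except $1$ and $2$. Since $Y$ projects birationally onto the space of the variables other than $f_1,f_2$, we get $f_1=f_2$ on $Y$. In the same way $f_1=f_3$. Then $g_1=f_2-f_3$, which does not involve $f$, a contradiction.
\end{proof}

\begin{lemma}\label{tetra}
Let $n=3$ and let $u,r,s,v$ be the four vertices of one parity. Suppose that an irreducible form $g$ involves $u$ but none of $r,s,v$, and that $r,s,v$ are not all in one block. Then $g$ is preserved by the rotation $\rho$ about $u$.
\end{lemma}

\begin{proof}
Otherwise $g,\rho g,\rho^2g$ are distinct, and each divides at least two of $\Delta_{rs},\Delta_{rv},\Delta_{sv}$. These have total degree six in $f_u$. So $g$ has degree one in $f_u$, and no irreducible form involving $f_u$ divides all three.

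Work over the field generated by the variables of the other parity. The three forms give three distinct values of $f_u$. At these values $Q$ has linear factors $f_r-c_r$, $f_s-c_s$, $f_v-c_v$, one at each value. Since $Q$ is a linear combination of its restrictions to any two values of $f_u$, it vanishes for $(f_r,f_s)=(c_r,c_s)$ and for $(f_r,f_v)=(c_r,c_v)$. So at $f_r=c_r$ it splits into linear factors, and $f_r-c_r$ divides $\Delta_{us},\Delta_{uv},\Delta_{sv}$. A symmetry exchanging $r$ and $u$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
Let $Y$ be as in $(*)$, so that $g_1$ involves $f$. We first show that either $g_1$ involves only $f$, or $Q$ is of type (a).

\emph{The case $n\ge4$.} A cyclic permutation of three of the directions $2,\dots,n$ fixes $\emptyset$, $1$ and $1\dots n$. By Lemma~\ref{count} it preserves $Y$. These permutations generate a group transitive on $2,\dots,n$, so no set in $\supp Y$ other than $\{1\}$ contains $1$.

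Suppose $g_1$ involves $f_T$ with $T\supset\{a,b\}$, $a\ne b$, and choose $j\notin\{1,a,b\}$. The rotation about the vertex $1$ that permutes the directions $1,a,b$ fixes $1$, $T$ and $1j$, so it preserves $Y$. But it moves $\emptyset\in\supp Y$ to $1a$ or $1b$, which is impossible. Hence $g_1$ involves either $f$ alone or exactly $f,f_2,\dots,f_n$. Lemma~\ref{star} excludes the second alternative.

\emph{The case $n=3$, with two vertices $r,u$ of equal parity separated.} Let $o$ be the one of $12,123$ that has this parity, let $o'$ be the other, and let $v$ be the fourth vertex of the parity of $o$. Note that the rotation about $12$ cannot preserve $Y$, since it permutes $1,2,123$.

Suppose $r,u,v$ are pairwise separated. By Lemma~\ref{count} the rotation about $o$ preserves $Y$, so $o=123$. Then $Y$ omits $12,13,23,123$ and $g_1$ involves $f,f_2,f_3$, contrary to Lemma~\ref{star}.

We may therefore assume that $v\in S_r$ or $v\notin\supp Y$. By Lemma~\ref{tetra}, $g_r$ is preserved by the rotation about $u$. Its block $S_r$ omits $o$, so it is moved by this rotation and omits $v$ too. Thus $v\notin\supp Y$, and Lemma~\ref{tetra} also shows that $g_u$ is preserved by the rotation about $r$.

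One of $r,u$, say $u$, is adjacent to $o'$. Then $g_r$ involves no neighbour of $u$, so $\supp g_r\subset\{u,\bar u\}$, and the whole stabilizer of $u$ preserves $g_r$. In this stabilizer the block $S_r$ is preserved only by the identity and the reflection fixing $r$. Hence $S_r\subset\{r,\bar r\}$ and $\supp Y\subset\{u,\bar u,r,\bar r\}$. Now $\emptyset\in\supp Y$, $123\notin\supp Y$, and $\emptyset$ is not adjacent to $o'$. So $r=\emptyset$. Being preserved by the rotation about $\emptyset$, the form $g_u$ involves only $f$. It follows that $g_1=g_u$.

\emph{The case $n=3$, with no such pair separated.} There are now two classes, $A=S_\emptyset\subset\{\emptyset,13,23\}$ and $B=S_1\subset\{1,2,3\}$. If $A=\{\emptyset\}$ we are done, so let $A\ne\{\emptyset\}$.

If $B=\{1,2,3\}$, Lemma~\ref{count} makes $Y$ invariant under the rotation about $123$, which forces $A=\{\emptyset\}$. If $B\subset\{1,2\}$, the reflection fixing $1,2,13,23$ preserves $g_\emptyset$ and its block $A$, but sends $\emptyset$ to $12$. So $B=\{1,3\}$. If $A=\{\emptyset,13,23\}$, Lemma~\ref{count} makes $Y$ invariant under the rotation about $12$. If $A=\{\emptyset,23\}$, the exchange of directions $2,3$ preserves $g_1$ and its block $B$, but sends $3$ to $2$. Both are impossible, so $A=\{\emptyset,13\}$.

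Thus $A$ and $B$ are the diagonals of a face. Call its variables $a,b,c,d$ in cyclic order, and the adjacent variables of the opposite face $a',b',c',d'$. Since $A$ and $B$ are blocks, $Y$ is given by $c=\mu(a)$, $d=\nu(b)$ with fractional-linear $\mu,\nu$. Two faces contain the edge $ab$, and both omit $c'$. By Lemma~\ref{count} each carries exactly one null variety of this form. So $Y$ has all the symmetries of its face, whence $\nu=\mu$ and $\mu^2=\mathrm{id}$.

For $c=\mu(a)$ we have $Q=(d-\mu(b))F$, where $F\ne0$ does not involve $b,d$. The null variety of the face $abb'a'$ shows that $F$ vanishes at $b'=\mu(a)$. That of the face $bcc'b'$ shows that it vanishes at $b'=\mu(c)=a$. Hence $\mu=\mathrm{id}$.

The same argument shows that any $R$, of degree at most one in each variable and vanishing on these six null varieties, satisfies
$$R|_{c=a}=\lambda(d-b)(b'-a)(d'-a)(a'-c')$$
with a constant $\lambda$. If $\lambda=0$, then $R=(a-c)R'$ with $R'$ independent of $a,c$. The same two faces show that $R'$ is divisible by both $a'-b$ and $c'-b$, so $R'=0$. Such polynomials therefore form a space of dimension one, and $Q$ is proportional to $Q_S$.

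\emph{The case where $g_1$ involves only $f$.} Move the root of $g_1$ to $\infty$. The restriction of $Q$ is then $G=\partial Q/\partial f$, and the permutations of the directions permute its blocks. The block $S_1$ is preserved by the permutations of $2,\dots,n$, so no set in it other than $\{1\}$ contains $1$. Suppose it contains a further set $T\ne\{2,\dots,n\}$. Then a transposition $(1\,j)$ with $j\notin T$ also preserves it, hence all permutations do. So $S_1$ consists of the vertex $1$ alone, of the vertices $1$ and $2\dots n$, or of the vertices $1,2,\dots,n$.

In the first case, either $G$ does not involve $f_1$, which is type (c), or a translation makes $G$ divisible by $f_1$. After this translation every monomial containing a vertex contains all its neighbours, and a rescaling gives type (b). The second case is type (d).

In the third case $G=P(f_1,\dots,f_n)F$, with $P$ irreducible and $F$ a polynomial in the $f_T$ with $|T|\ge2$. The reflection in direction $1$ preserves $(\partial P/\partial f_1)F$ up to sign and exchanges $f_j$ with $f_{1j}$. So an irreducible factor of $F$ involving $f_{12}$ involves only variables $f_{1j}$. By symmetry it involves only variables $f_{2j}$, hence only $f_{12}$. If there is such a factor, translate it to $f_{12}$. Each monomial of $Q$ is then a product over whole parity classes, and $G$ has no factor $P$ as above, since $2^{n-1}>n$.

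So $F$ involves no $f_{ij}$. The same reflection now shows that $\partial P/\partial f_1$ is constant, and we may take $P=f_1+\dots+f_n+\beta$. Consequently, in a monomial of $Q$ of highest degree each vertex has exactly one neighbour, and replacing that neighbour by any other gives another such monomial. If the monomial consisted of more than one edge, we could move one edge in this way until it became adjacent to another, a contradiction. Hence $\deg Q=2$, and we have type (e).
\end{proof}

\section{Nonexistence of other formulas with vanishing entropy}\label{sec4}

We can now state the main result.

\begin{theorem}\label{main}
Let $n\ge3$ and let $Q$ be quasilinear, symmetric and irreducible. The degrees in the corner problem grow polynomially if $Q$ is equivalent to one of the linearizable formulas
\begin{gather*}
Q^{(1)}=\prod_Tf_T-1,\qquad
Q^{(2)}=\prod_{|T|\ \mathrm{even}}f_T-\sigma\prod_{|T|\ \mathrm{odd}}f_T,\\
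Q^{(3)}=\sum_{|T|\ \mathrm{even}}f_T-\sigma\sum_{|T|\ \mathrm{odd}}f_T\qquad(\sigma=\pm1),
\end{gather*}
or if $n=3$ and $Q$ is equivalent to $Q_S$ or to Miwa's formula
\begin{equation}\label{QM}
Q_M=ff_{123}+f_1f_{23}+f_2f_{13}+f_3f_{12}.
\end{equation}
In all other cases they grow exponentially.
\end{theorem}

The proof consists of five steps.

\emph{Step 1.} If $(*)$ fails, the growth is exponential (Appendix A). Otherwise Theorem~\ref{alg} applies. Types (a) and (b) are in the list.

\emph{Step 2.} We subdivide type (c). A linear formula is equivalent to $Q^{(3)}$ by symmetry and a translation. For a nonlinear one, let $k\ge2$ be the least distance between two vertices occurring in a common monomial. Let $T=\{1,\dots,k\}$, and let $g$ be the irreducible factor of $\partial Q/\partial f$ that involves $f_T$. The first possibility is:
\begin{itemize}
\item[(c1)] $g$ involves a second variable; then $k<n$.
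\end{itemize}
Otherwise a translation gives $g=f_T$, so a monomial containing a vertex contains all vertices at distance $k$ from it. If $k<n$, two of these are at distance two from each other, so $k=2$. The cases $k=2$ and $k=n$ give, with a constant $\gamma$:
\begin{itemize}
\item[(c2)] $Q=Q^{(2)}+\gamma$;
\item[(c3)] $Q=\gamma+\sum\sigma^{|T|}f_Tf_{\bar T}$, summed over pairs of opposite vertices. Here either $\sigma=1$, or else $\sigma=-1$, $n$ is even and $\gamma=0$.
\end{itemize}

\emph{Step 3.} The growth is exponential for types (d), (e), (c1), and for (c2) with $\gamma\ne0$ (Appendix B).

\emph{Step 4.} It is exponential for (c3), unless $n=3$ and $\gamma=0$, that is, $Q=Q_M$ (Appendix C).

\emph{Step 5.} The listed formulas have polynomial growth (Appendix D). \qed

\medskip
The change of sign $f(m)\mapsto(-1)^{m_1m_3}f(m)$ turns $Q_M=0$ into
\begin{equation}\label{signed}
ff_{123}=f_1f_{23}-f_2f_{13}+f_3f_{12},
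\end{equation}
which is $4d$-consistent \cite[eq.~(76)]{ABS}. The other listed formulas are consistent by \cite{ABS,TW}. Together with the theorem of \cite{TW}, which we reprove in Appendix E, this gives:

\begin{corollary}
For $n=3$, a quasilinear, symmetric and irreducible formula has vanishing entropy if and only if it is $4d$-consistent or is equivalent to $Q_M$. In the latter case it becomes consistent after a change of signs.
\end{corollary}

So, in this class, the consistency test misses nothing except through the choice of signs. We make no claim about formulas with a smaller symmetry group.

\appendix

\section*{Appendix A: Cancellations and null varieties}

For $p\in\N^2$ put $y(p)=f(p,1,\dots,1)$. Let $z(p)$ be the collection of the other values $f(p,v)$ with $v\in\{0,1\}^{n-2}$. These are initial values. Let $K$ be the algebraic closure of the field they generate. On each square $s$ of $\N^2$, with values $y,y_1,y_2,y_{12}$, equation (\ref{eq0}) reads $Ay_{12}+B=0$. Here $A,B$ are forms in $y,y_1,y_2$ over $K$. They are coprime by Gauss's lemma, so their common zeros form a curve $Z_s\subset(\PP^1)^3$.

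We work in a sufficiently large box. A \emph{staircase} $\Gamma$ is the boundary path of a Young diagram of squares, continued along the axes. Let $X_\Gamma$ be the product of projective lines over $K$ with coordinates $y(p)$, $p\in\Gamma$. Adding a square $s$ to the diagram is a \emph{flip}. It is a birational map that changes one coordinate and is regular outside $Z_s$.

For a square $s$ outside the diagram, the flips at the squares below $s$ give a dominant rational map $F_{\Gamma,s}$ from $X_\Gamma$ to the triples $(y,y_1,y_2)$ of $s$. A \emph{cancellation} is a triple $(\Gamma,s,D)$, where $D\subset X_\Gamma$ is a prime divisor that $F_{\Gamma,s}$ maps into $Z_s$.

\begin{lemma}\label{cancel}
If there is a cancellation, then $(*)$ holds.
\end{lemma}

\begin{proof}
Choose one with the fewest squares $\le s$ outside the diagram. Since $Z_s$ has codimension two, at least one flip is needed to reach $s$. Let the first flip be at $s_0$, with bottom $q$ and top $p$, and let it lead to $\Gamma'$. By minimality, all flips before $s$ are regular at the successive images of the generic point of $D$. Let $D'\subset X_{\Gamma'}$ be the closure of the image of $D$. It has codimension at most two and lies in the closure $W$ of the preimage of $Z_s$ under $F_{\Gamma',s}$. By minimality $W$ contains no divisor. So $D'$ has codimension two and is a \emph{component} of $W$.

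The flip has therefore contracted $D$. That is, $D$ does not involve $y(q)$, and on $D'$ the equation of $s_0$ holds for every value of $y(q)$. Hence $D'$ is the product of the remaining lines with a curve $C$ in the variables $y(p),y(p-e_1),y(p-e_2)$. Eliminating $y(p)$ from $D'$ gives back the equation of $D$. So one of $y(p-e_1),y(p-e_2)$, say the second, is nonconstant on $C$.

No square outside the new diagram has $q$ as a vertex. Thus $W$, and with it each of its components, is defined over the algebraic closure of the field generated by the $z(p')$ with $p'\ne q$. It follows that $Q$ vanishes on $C$ identically in $z(q)$ as well as in $y(q)$. So $C$ is a component of the common zero set of the coefficients of $Q$ with respect to $y(q),z(q)$.

Letting the $z$'s at the other three corners of $s_0$ vary, we obtain from $C$ a null variety $Y$ that involves neither $y(q)$ nor $z(q)$. It projects onto the space of all variables other than $y(p)$ and $y(p-e_1)$, so it separates these two vertices. Reflecting the cell in all directions gives $(*)$.
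\end{proof}

Suppose that $(*)$ fails. Put $t=y(0,0)$ and $h(p)=\deg_ty(p)$. Write $y,y_1,y_2$ in coprime homogeneous coordinates, as functions of $t$. A common root of $A$ and $B$ would be a cancellation for the staircase formed by the axes. So there is none, and
$$h(p+e_1+e_2)=h(p)+h(p+e_1)+h(p+e_2),\qquad h(1,1)=1 .$$
This is an inequality of the form (\ref{rec}), which completes Step 1.

\section*{Appendix B: Counting poles}

For a rational function $u$ of the initial values, let $u^p$ be obtained by substituting $f(p+m)$ for each $f(m)$. In particular $f(m)^p=f(p+m)$ for all $m$. Call an irreducible polynomial $D$ in the initial values \emph{new at $p$} if, for each $i$ with $p_i>0$, it involves an initial value whose $i$-th coordinate exceeds $p_i$.

\begin{lemma}\label{move}
Let $D$ be new at $p$, and let $g$ be an irreducible polynomial in the initial values such that $g^p$ vanishes along $D$. Then $u^p$ has a zero (a pole) along $D$ if and only if $u$ has a zero (a pole) along $g$.
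\end{lemma}

\begin{proof}
In a large box, exchange bottom for top in all cells $q$ with $q\not\ge p$. By (F1) the resulting values $\Sigma$ are independent generators. They include the translates by $p$ of the initial values.

Each of these cells lies in a half-space $m_i\le p_i$ with $p_i>0$. A nonzero rational function of the values in this half-space has neither a zero nor a pole along $D$. So all the exchanges are regular and invertible at the generic point of $D$, and the restrictions of $\Sigma$ generate the function field of $D$. The relations between these restrictions thus form a prime ideal of height one. It contains the irreducible polynomial $g^p$, and so is generated by it. Factoring $u$ now gives the claim.
\end{proof}

We use the values $y(p)=f(p,1,\dots,1)$ with $p\in\N^k$, where $k=2$ except in case (c1). The point $p$ also denotes the cell $(p,0,\dots,0)$. Put $t=y(0)$ and $h(p)=\deg_ty(p)$.

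In each case we choose an irreducible polynomial $g$ in the values on the cell $0$ other than its top. One argument of $g^p$ will be an initial value $\zeta$ on which the other arguments do not depend. Solve $g^p=0$ as $\zeta=R$, and let $D_p$ be the numerator of $\zeta-R$. Then $D_p$ is irreducible, $g^p$ vanishes along it, and $\deg_tD_p=\deg_tR$.

The polynomial $D_p$ involves only initial values at or below the top of the cell $p$. In each case, for every $i\le k$, it will involve one with $i$-th coordinate $p_i+1$. So $D_p$ is new at $p$, and different $p$ give different $D_p$. Note also that, as $Q$ is irreducible, the top value of a cell has a pole along each irreducible factor of its coefficient in $Q$.

\medskip\noindent\emph{Type (d).} The coefficient of the top has an irreducible factor $g$ with $g^p=\varphi(y(p+e_1),\zeta)$, where $\zeta=f(p+e_2,0,\dots,0)$. By (F2), $D_p$ has the required property, and $\deg_tD_p=h(p+e_1)$. Exchanging the directions $1,2$ gives a second divisor, of degree $h(p+e_2)$ in $t$. By Lemma~\ref{move} the two divisors are different, and both are poles of $y(p+e_1+e_2)$. Hence
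$$h(p+e_1+e_2)\ge h(p+e_1)+h(p+e_2),\qquad h(1,1)=1 .$$

\noindent\emph{Type (e).} Let $g$ be the coefficient of the top and take $\zeta=f(p+e_1+e_2,0,1,\dots,1)$. Then $\deg_tD_p$ equals $w(p)=\deg_t\bigl(y(p+e_1)+y(p+e_2)\bigr)$. Along $g$ the value $y(1,1)$ has a pole. So do $y(2,0)+y(1,1)$ and $y(1,1)+y(0,2)$. Lemma~\ref{move} gives
$$w(q)\ge w(q-e_1)+w(q-e_2),\qquad w(1,0)=1 .$$

\noindent\emph{Type (c2), $\gamma\ne0$.} The equation is $Myy_{12}+M'y_1y_2+\gamma=0$, where $M,M'$ are, up to sign, products of the $z$'s. The product $M'$ contains the same $\zeta$ as for type (e). Take $g=M'y_1y_2+\gamma$, so that $\deg_tD_p$ equals $w(p)=\deg_t\bigl(y(p+e_1)y(p+e_2)\bigr)$.

Along $g$ the value $y(1,1)$ vanishes. On each later square the factor $\zeta$ in $M'$ is a new independent variable. Hence the numerators of $y(2,1)$, $y(3,1)$, $y(1,2)$, $y(1,3)$, $y(2,2)$ given by the equation are finite and nonzero along $g$. So the first four values are finite and nonzero, while $y(2,2)$ has a pole. The products $y(3,1)y(2,2)$ and $y(2,2)y(1,3)$ thus have poles, and
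$$w(q)\ge w(q-(2,1))+w(q-(1,2)),\qquad w(1,0)=1 .$$

\noindent\emph{Type (c1).} The factor $g$ of Step 2 involves some $f_{T'}$ with $T'\ne T$, and every such $T'$ has $|T'|\ge k$. If $T'\supset T$, a transposition of $i\in T$ with $j\in T'\setminus T$ fixes $T'$, so it preserves $g$. Then $g$ also involves a set that does not contain $T$. The permutations of $T$ preserve $g$ as well. So for each $i\le k$, $g$ involves a set omitting $i$.

Reflect the cell in all directions. Then $g$ is a factor of the coefficient of the top, and the arguments of $g^p$ are $y(p)$ and certain initial values other than $t$. For each $i\le k$ one of these has $i$-th coordinate $p_i+1$, so $y(p)$ does not depend on it. Take one of them as $\zeta$. Then $R$ is a nonconstant fractional-linear function of $y(p)$, the polynomial $D_p$ has the required property, and $\deg_tD_p=h(p)$.

Along $g$ the value $f(\one)$ has a pole. By property (c), for $j=1,2$ the value $f(\one+e_j)$ is a nonconstant affine function of $f(\one)$. Its coefficients depend only on initial values other than $t$, while $g$ involves $t$. So $f(\one+e_j)$ also has a pole along $g$. With $\one\in\N^k$, Lemma~\ref{move} gives
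$$h(q)\ge h(q-\one-e_1)+h(q-\one-e_2),\qquad h(0)=1 .$$

In all four cases (\ref{rec}) applies. Since $w(p)\le h(p+e_1)+h(p+e_2)$, this completes Step 3.

\section*{Appendix C: Sums of products of opposite vertices}

Let $Q$ be of type (c3), with $n\ge4$ or $\gamma\ne0$. Write $N_m$ for the numerator of $f(m)$, and $\ord_E$ for the order of vanishing along an irreducible polynomial $E$.

\begin{lemma}\label{mono}
If $m_j\ge1$ and $E$ involves no initial value with $j$-th coordinate $m_j$, then $\ord_Ef(m-e_j)\ge\ord_Ef(m)$.
\end{lemma}

\begin{proof}
If $\sigma=1$, put $\varepsilon(q)=(-1)^{q_i}$ for some $i\ne j$. If $\sigma=-1$, put $\varepsilon=1$. On the layer $q_j=m_j$ make the substitution $f(q)\mapsto f(q)+\varepsilon(q)f(q-e_j)$. It preserves the equations between this layer and the one below, because the added terms cancel in pairs. On the initial values it is an invertible linear map fixing $E$. So $f(m)$ and $f(m)+\varepsilon(m)f(m-e_j)$ have the same order along $E$. Take their difference.
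\end{proof}

\begin{lemma}\label{irr}
Every $N_m$ is irreducible. For $m\ge\one$ it involves each $f(m-m_ie_i)$.
\end{lemma}

\begin{proof}
Use induction on $m$; the claim is trivial for initial values. Let $m\ge\one$, $\xi=f(m-m_1e_1)$ and $m'=m-e_2-\dots-e_n$. Iterating the equation in direction $1$ shows that $f(m)$ is affine in $\xi$, with slope
$$\pm f(m')/f(m'-m_1e_1).$$
The denominator here is an initial value. Suppose an irreducible factor $E$ of $N_m$ does not involve $\xi$. Then the slope vanishes along $E$, so $E=N_{m'}$ up to a constant. Since $m'_n<m_n$, Lemma~\ref{mono} shows that $E=N_{m-e_n}$ as well. But $N_{m-e_n}$ involves an initial value with second coordinate $m_2>m'_2$, a contradiction. So every factor of $N_m$ involves $\xi$, and $N_m$ has degree one in $\xi$. The other directions are symmetric.
\end{proof}

\begin{lemma}\label{pole}
The value $f(2,\dots,2)$ has a pole along $N_\one$.
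\end{lemma}

\begin{proof}
We have $f(2,\dots,2)=-H/f(\one)$, where $H$ is $Q$ on the cell $\one$ with the term $f(\one)f(2,\dots,2)$ removed. It is a Laurent polynomial whose denominator involves only the $f(q)$ with $q\in\{0,1\}^n$, $q\ne\one$. So it suffices to find numbers on $\{0,1,2\}^n$ for which these $f(q)$ are nonzero, $f(\one)=0$, the equation holds on every cell except $\one$, and $H\ne0$.

Set $f(\one)=0$, and put the value $1$ at the corners of the block. In the cell $u\in\{0,1\}^n$, the value at the vertex that differs from $\one$ exactly in the coordinates $I$ is a function $F_I$ of the $u_i$, $i\in I$. Absorb the signs $\sigma^{|I|}$ into these functions. We then need $F_I(0)\ne0$ for all $I$, and
$$\gamma+\sum F_IF_{\bar I}=\kappa\,u_1\cdots u_n,\qquad\kappa\ne0,$$
where the sum is over the splittings of $\{1,\dots,n\}$ into two nonempty sets.

For $n\ge4$ put $U=u_1u_2$ and $V=u_3\cdots u_n$. For the splittings with $I=\{1,2\},\{n\},\{1\}$ take the products $(1+U)(1+V)$, $-(1+U)$, $-(1+V)$, respectively. Their sum is $UV-1$. For the remaining splittings, of which there are at least four, take nonzero constants with sum $1-\gamma$.

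For $n=3$ and $\gamma\ne0$ put $v_i=1-u_i$, and take
$$F_i=-\gamma v_i,\qquad F_{jk}=1-\tfrac12(v_j+v_k)+\tfrac13v_jv_k .$$
Then $\sum F_iF_{jk}=-\gamma(1-u_1u_2u_3)$, and $F_{jk}(0)=\frac13$.
\end{proof}

Let $m\ge\one$. By Lemma~\ref{irr} the $N_m$ are distinct, and $N_m$ is new at $p=m-\one$. Also $N_\one^{\,p}$ is a constant multiple of $f(m)f(p)$, so it vanishes along $N_m$. By Lemmas \ref{move} and \ref{pole}, $f(m+\one)$ has a pole along $N_m$. By Lemma~\ref{mono}, so does each $f(m+\one+e_j)$.

The numerator of $f(q)$ has degree one more than its denominator. Indeed, multiply all initial values by $\lambda$ and let $\lambda\to\infty$. Then $f(q)/\lambda$ tends to the generic solution for $\gamma=0$, which is finite and nonzero. Hence $w(q)=\deg N_q$ satisfies
$$w(q)\ge w(q-\one-e_1)+w(q-\one-e_2),$$
which is (\ref{rec}) with $q_0=\one$. This completes Step 4.

\section*{Appendix D: The formulas with polynomial growth}

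For $Q^{(3)}$, the value $f(m)$ is a signed sum of the $2^n-1$ initial values obtained by setting some coordinates of $m$ to zero. For $Q^{(1)}$ and $Q^{(2)}$ it is, up to sign, a product of these values with exponents $\pm1$. So the degrees are bounded.

For $Q_M$ we use the theorem of Carroll and Speyer \cite[Theorem 1 and \S4]{CS}, which refines the Laurent property proved in \cite{FZ}. It concerns the recurrence $ff_{123}=f_1f_{23}+f_2f_{13}+f_3f_{12}$, with initial values on the boundary of an order ideal; the corner problem is such a case. \emph{Every value is a Laurent polynomial in the initial values, with all exponents between $-1$ and $4$.} As noted in \cite{CS}, changing the sign of $f(m)$ for $m_1+m_2+m_3\equiv0\pmod4$ turns this recurrence into $Q_M=0$. So $Q_M$ and (\ref{signed}) have polynomial growth.

For $Q_S$ we recall the known passage to $\tau$-functions \cite{NS,KS,ABS}. Put $a_{ij}=(f_{ij}-f)/(f_j-f_i)$ for $i<j$. The equation $Q_S=0$ says that the shift in the third direction multiplies each of $a_{12},a_{13},a_{23}$ by the same factor $\kappa$. Therefore the equations $\tau\tau_{ij}a_{ij}=\tau_i\tau_j$ are compatible. Take their solution with $\tau=1$ on the axes. For $\{i,j,k\}=\{1,2,3\}$, ignoring the order of the indices of $a$, they give
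$$\tau_i\tau_{jk}/(\tau\tau_{123})=\kappa\,a_{ij}a_{ik}.$$
Subtracting $f_{123}-f_3=\kappa a_{12}(f_{23}-f_{13})$ from $f_{123}-f_1=\kappa a_{23}(f_{13}-f_{12})$ gives
$$1=\kappa(a_{12}a_{13}-a_{12}a_{23}+a_{13}a_{23}).$$
So $\tau$ satisfies (\ref{signed}).

The function $1/f$ also solves $Q_S=0$, with $a_{ij}$ replaced by $a_{ij}f_if_j/(ff_{ij})$. Hence $f\tau$ satisfies (\ref{signed}) too. On the coordinate planes of $\{0,\dots,N\}^3$, the function $\tau$ is a product of at most $N^2$ factors $a_{ij}^{-1}$. Substituting into the Laurent polynomials above, we see that $\tau$, $f\tau$ and their quotient $f$ have polynomially bounded degrees. This completes Step 5.

\section*{Appendix E: The consistent formulas for $n=3$}

Let $Q$ be $4d$-consistent. We show that it is one of the formulas of Theorem~\ref{main} other than $Q_M$, which is the theorem of \cite{TW}.

On the 4-cube take $f,f_i,f_{ij}$ as independent variables, but replace $f_{12}$ by $\zeta=f_{123}$. Put $t=f_{34}$. Computing $f_{1234}$ on the face $m_1=1$ shows that it has degree one in $t$. The face $m_3=1$ is a square as in Appendix A, with
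$$(y,y_1,y_2,y_{12})=(t,f_{134},f_{234},f_{1234}),\qquad(z,z_1,z_2,z_{12})=(f_3,f_{13},f_{23},\zeta).$$
Each of $y,y_1,y_2$ has degree one in $t$. Since $\deg_ty_{12}<3$, some prime divisor $D$ involving $t$ is mapped into the curve $Z=\{A=B=0\}$.

The triple $(y,y_1,y_2)$ is reached by two birational exchanges: $f_{14}\to y_1$ on the face with directions $134$, and $f_{24}\to y_2$ on the face with directions $234$. An exchange can contract a divisor only if its equation is in the unchanged variables of that face.

Let $D'$ be the image of $D$ under the first exchange. Suppose $D'$ lies in a divisor that the second exchange maps into $Z$. This divisor is contracted, so it has the same equation as $D$. Its image is given by a component of $Z$, and so does not depend on $f_2$. If there is no such divisor, then $D'$ has codimension two and is a component of the preimage of $Z$, so it does not depend on $f_1$. As in Lemma~\ref{cancel}, we obtain a null variety on one of the two faces, say the first. It omits $f_{14}$ and $f_1$ and separates $t$ from $y_1$. This is $(*)$, so Theorem~\ref{alg} and Step 2 apply.

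It remains to exclude the unlisted types. If the equation of a divisor involves a variable outside each of the two faces, neither exchange contracts it. If $A$ vanishes on such a divisor, it is a pole of $y_{12}$. We use this to find two poles in $t$, contradicting $\deg_ty_{12}=1$.

For type (d) they are the roots of $\varphi(y_1,z_2)$ and $\varphi(y_2,z_1)$. For type (e) they are the two roots of $A=y_1+y_2+\zeta+\beta$; there are two because $y_1$ and $y_2$ have different poles. For types (c1) and (c2), $y_1$ and $y_2$ are affine in $t$, and the term $y_1y_2$ produces a pole at $t=\infty$. For (c1) a second pole is the root of $g$, which involves $z_1$ and $z_2$. For (c2) with $\gamma\ne0$ it is $t=0$, where $M'y_1y_2+\gamma\ne0$ because $M'$ contains $\zeta$.

Finally, if $Q_M+\gamma$ were consistent, rescaling and passing to the limit would make $Q_M$ consistent. It is not \cite[remark on eq.~(76)]{ABS}.

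\end{document}
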